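\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_p}
\newcommand{\HH}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{The Number of Moufang Loops of Prime Power Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Moufang loops of order $p^n$ up to isomorphism, asymptotically in $n$,
for every prime $p$. For $p=2$ and $p=3$ we give an explicit formula with
relative error $O(p^{-n^3/100})$. In particular there are
$p^{9n^4/512+O(n^2)}$ such loops, and almost all of them have a central
elementary abelian Frattini subloop. For $p\ge5$ there are
$p^{n^3/(6\sqrt3)+O(n^{8/3})}$ such loops.
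\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical background}

All loops in this paper are finite. A loop is \emph{Moufang} if it satisfies
$(xy)(zx)=x((yz)x)$, or equivalently $((xz)y)z=x(z(yz))$. Any two elements of a
Moufang loop generate a group. We write $L_x$, $R_x$ for the translations, and
define commutators and associators by $xy=(yx)[x,y]$ and
$(xy)z=(x(yz))[x,y,z]$. The center, the derived subloop and the Frattini
subloop of $Q$ are $Z(Q)$, $Q'$ and $\Phi(Q)$. We use four known facts.

\smallskip
(F1) Moufang $p$-loops are centrally nilpotent \cite{Gl,GW}. Hence their chief
factors are central of order $p$, their maximal subloops are normal of index
$p$, and $Q/\Phi(Q)$ is the largest elementary abelian quotient of $Q$
\cite[Ch.~VI]{Br}.

\smallskip
(F2) A permutation $\theta$ of $Q$ is a \emph{pseudo-automorphism with
companion $c$} if $\theta(x)(\theta(y)c)=\theta(xy)c$ for all $x,y$. If $c$ is
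central, $\theta$ is an automorphism. The pairs $(\theta,c)$ form a group under
$(\theta,c)(\theta',c')=(\theta\theta',\theta(c')c)$, and this group acts on
$Q$ both by $y\mapsto\theta(y)$ and by $y\mapsto\theta(y)c$. In a Moufang loop,
$T_x=L_x^{-1}R_x$ and $R_{x,y}=R_{xy}^{-1}R_yR_x$ are pseudo-automorphisms with
companions $x^{-3}$ and $[x,y]$, respectively \cite[Lemma VII.2.2]{Br}.

\smallskip
(F3) If all associators of a Moufang loop are central, then
$[x,y,z]=[y,z,x]=[y,x,z]^{-1}$, $[x^k,y,z]=[x,y,z]^k$, and
$[xy,z]=[x,z][[x,z],y][y,z][x,y,z]^3$ \cite[Lemma VII.5.5]{Br}.

\smallskip
(F4) In a Moufang loop of nilpotency class at most two, the associator is
multiplicative in each variable and its values have order dividing $6$. Let
$p\in\{2,3\}$, and let $V$ be an elementary abelian $p$-group with basis
$x_1,\dots,x_d$. Among the Moufang central extensions of $V$ by $\F$, the
values $x_i^p$, $[x_i,x_j]$ ($i<j$) and $[x_i,x_j,x_k]$ ($i<j<k$) can be
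prescribed arbitrarily in $\F$. See \cite{Hs}, and \cite{Gr} for $p=2$.

\subsection{Historical background}

Chein \cite{Ch} classified the Moufang loops of order less than $64$. Nagy and
Vojt\v{e}chovsk\'y \cite{NV} computed central extensions and found $4262$
nonassociative Moufang loops of order $64$ and $5$ of order $81$. They also
noted that no theoretical estimate was available for the dimension of their
spaces of cocycles. There are $4$ nonassociative Moufang loops of order $p^5$
for each $p\ge5$ \cite{NVa}, and $72$ of order $243$ \cite{SZ}. O'Brien and
Vojt\v{e}chovsk\'y \cite{OV} enumerated the code loops of order at most $512$.
We know of no earlier result on the growth of the number of Moufang loops of
order $p^n$.

For groups, Higman \cite{Hi} and Sims \cite{Si} obtained the estimate
$p^{2n^3/27+O(n^{8/3})}$. Recently Li and Qiao \cite{LQ} proved Sims'
conjecture on the error term, and Su and Xia \cite{SX} proved that almost all
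groups of order $p^n$ have a central elementary abelian Frattini subgroup. We
do not use these two papers. The constant $1/(6\sqrt3)$ below also occurs in
the estimate of Kashuba and Shestakov \cite{KS} for the dimension of the
variety of Jordan algebras.

\subsection{Main results}

Let $M(p^n)$ be the number of isomorphism classes of Moufang loops of order
$p^n$. Put
\[
 h_d=\binom d3+\binom d2+d=\frac{d^3+5d}6,\qquad
 G(n,d)=\frac1{|\GL_d(p)|}\binom{h_d}{n-d}_{\!p},
\]
where $\binom hm_p$ is the number of $m$-dimensional subspaces of $\F^h$.

\begin{thm}\label{Th:Small}
Let $p\in\{2,3\}$. Then
\[
 M(p^n)=\bigl(1+O(p^{-n^3/100})\bigr)\sum_{d=1}^nG(n,d)
 =p^{\frac9{512}n^4+O(n^2)}.
\]
All but a fraction $O(p^{-n^3/100})$ of these loops have a central elementary
abelian Frattini subloop.
\end{thm}

\begin{thm}\label{Th:Large}
Let $p\ge5$ be a prime. Then
\[
 M(p^n)=p^{\frac1{6\sqrt3}n^3+O(n^{8/3})},
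\]
with an implied constant independent of $p$.
\end{thm}

Since $2/27<1/(6\sqrt3)$, both estimates remain true if only nonassociative
loops are counted. Corollary \ref{Cr:Dim} and Proposition \ref{Pr:DimLarge}
give upper bounds for the dimensions left unestimated in \cite{NV}.

The plan is as follows. For $p\in\{2,3\}$ we build loops by successive central
extensions of degree $p$, as in \cite{NV}. One step enlarges the space of
cocycle classes by at most $O(n)$ dimensions, and it enlarges it at all only
for a fraction $p^{-\Omega(n^3)}$ of the cocycles (Sections \ref{Sc:Ext} and
\ref{Sc:Exc}). The count is therefore dominated by central extensions of
elementary abelian groups, which we enumerate by Higman's method (Section
\ref{Sc:Elem}).

For $p\ge5$ we start with a subloop that has few generators and a large derived
subloop, and climb to the whole loop by cyclic extensions (Section
\ref{Sc:Cyc}). There are few possibilities for the initial subloop (Section
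\ref{Sc:Mal}), and the commutators describing the cyclic extensions can be
recorded in blocks, an idea of Sims \cite{Si}. Both counts are completed in
Section \ref{Sc:End}.

\section{Central extensions}\label{Sc:Ext}

Let $K$ be a Moufang $p$-loop. For $f:K\times K\to\F$ with $f(1,x)=f(x,1)=0$,
let $E(K,f)$ be $K\times\F$ with the product $(x,a)(y,b)=(xy,a+b+f(x,y))$. The
maps $f$ for which $E(K,f)$ is Moufang are the \emph{Moufang cocycles}. They
form a vector space, and its quotient $\HH(K)$ by the coboundaries classifies
the Moufang central extensions of $K$ by $\F$ \cite{NV}. A cocycle on a
quotient of $K$ can be pulled back to $K$; we call the result \emph{inflated}.

Call $w\in K$ a \emph{central monomial} if it is central of order $p$ and
$w=\mu(a_1,a_2,a_3)$, where $a_j\in K$ and $\mu$ is one of the words
$x^{p^{e+1}}$, $[x,y]^{p^e}$, $[x,y,z]^{p^e}$ with $e\ge0$. Such an element
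lies in $\Phi(K)$.

\begin{lem}\label{Lm:Chain}
If $|\Phi(K)|=p^s$, there is a chain of epimorphisms
$K=K_s\to\dots\to K_0=K/\Phi(K)$ in which each kernel is generated by a central
monomial.
\end{lem}
\begin{proof}
It suffices to find a central monomial when $s>0$. If $K$ is an abelian group,
take a suitable $p$th power. Otherwise some noncentral element is central
modulo $Z(K)$. Some commutator or associator involving it is nontrivial and
central, and a suitable power of this has order $p$.
\end{proof}

\begin{lem}\label{Lm:Z2}
Let $D$ be a Moufang $p$-loop, $Z=\F$ a central subgroup, and $w\in D$ central
modulo $Z$. Define $Z$-valued maps $\lambda(x)=[x,w]$ and
$\beta(x,y)=[x,y,w]$. Then $\beta$ is alternating and is a homomorphism in each
variable, and
\begin{gather*}
 [x,w^k]=k\lambda(x),\qquad [w^k,x,y]=-[x,w^k,y]=[x,y,w^k]=k\beta(x,y),\\
 \lambda(xy)=\lambda(x)+\lambda(y)+3\beta(x,y).
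\end{gather*}
If $p\in\{2,3\}$, both maps factor through $D/\Phi(D)$.
\end{lem}
\begin{proof}
Modulo $Z$, the subloop $\ip{x,y,w}$ is generated by two elements and a central
one, so it is a group. Hence (F3) applies to $\ip{x,y,w}$ and gives the
formulas. The map $R_{y,w}:x\mapsto x\beta(x,y)$ has a central companion, so it
is an automorphism. Thus $\beta$ is a homomorphism in $x$, and by skew symmetry
in $y$. Finally, $x\mapsto(x\Phi(D),\lambda(x))$ is a homomorphism to the
extension of $D/\Phi(D)$ with cocycle $3\beta$, which is an elementary abelian
group when $p\in\{2,3\}$.
\end{proof}

From here to the end of Section \ref{Sc:Elem}, let $p\in\{2,3\}$. Put
$V=K/\Phi(K)$, write $\bar x$ for the image of $x\in K$ in $V$, and fix
$x_1,\dots,x_d\in K$ mapping to a basis of $V$.

A \emph{type} $\alpha=(N,\lambda,\beta)$ consists of the following data:
\begin{itemize}
\item an abelian group $N$ of order $p^2$, with a subgroup $Z=\F$ and an
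epimorphism $N\to\F$, $\xi\mapsto\bar\xi$, with kernel $Z$;
\item an alternating bilinear form $\beta:V\times V\to Z$;
\item a map $\lambda:V\to Z$ with
$\lambda(x+y)=\lambda(x)+\lambda(y)+3\beta(x,y)$.
\end{itemize}
Up to the obvious identifications there are at most $p^{1+d+d^2}$ types. A type
is \emph{trivial} if $N$ is elementary abelian and $\lambda=\beta=0$. For
$\varphi:K\times K\to N$ with $\varphi(1,x)=\varphi(x,1)=0$, let
$D(K,\alpha,\varphi)$ be the loop on $K\times N$ with
\begin{equation}\label{Eq:Twist}
 (x,\xi)(y,\eta)=\bigl(xy,\ \xi+\eta+\varphi(x,y)-\bar\xi\lambda(\bar y)
 -(2\bar\xi+\bar\eta)\beta(\bar x,\bar y)\bigr).
\end{equation}
The subgroup $Z$ is central, with quotient $E(K,\bar\varphi)$.

Conversely, every Moufang central extension $D$ of $E(K,f)$ by $Z$ has this
form with $\bar\varphi=f$. Indeed, let $N$ be the preimage of $1\times\F$, and
let $\lambda$, $\beta$ be given by Lemma \ref{Lm:Z2} for a preimage of $(1,1)$.
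Choose preimages $\hat x$ of the elements $(x,0)$, with $\hat1=1$. Rebracketing
$(\hat x\xi)(\hat y\eta)$ by means of Lemma \ref{Lm:Z2} gives \eqref{Eq:Twist}.

Induction on length shows that the value of a word $\mu$ at elements
$(a_j,\xi_j)$ has second coordinate
\begin{equation}\label{Eq:Word}
 \sum_j(e_j\xi_j+\bar\xi_j\kappa_j)+\Lambda(\varphi).
\end{equation}
Here $e_j$ is the exponent sum of the $j$th variable, $\kappa_j\in Z$ depends
only on $\mu$, $\alpha$ and the images $\bar a_1,\bar a_2,\dots$, and $\Lambda$
is additive in $\varphi$ and independent of the $\xi_j$. Applying this to both
sides of the Moufang identity, we see that
\[
 \mathcal Z(K,\alpha)=\{\varphi;\ D(K,\alpha,\varphi)\text{ is Moufang}\}
\]
is empty or an additive group. So the set $U(K,\alpha)\subseteq\HH(K)$ of
classes of the cocycles $\bar\varphi$, $\varphi\in\mathcal Z(K,\alpha)$, is
empty or a subspace.

Call a class in $\HH(K)$ \emph{exceptional} if it lies in $U(K,\alpha)$ for
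some nontrivial type $\alpha$.

\begin{lem}\label{Lm:Ordinary}
If $f$ is not exceptional, every class in $\HH(E(K,f))$ is inflated from $K$.
\end{lem}
\begin{proof}
Every Moufang central extension $D$ of $E(K,f)$ by $Z$ has trivial type. Hence
$N=Z\times Z_1$ is central, and $D$ is the pullback of the extension $D/Z_1$ of
$K$.
\end{proof}

\section{Exceptional cocycles}\label{Sc:Exc}

The values listed in (F4) depend linearly on the cocycle, and if they all
vanish then the extension is elementary abelian. Thus $\dim\HH(V)=h_d$. (The
values $h_5=25$ and $h_3=7$ agree with the computations of \cite{NV}.) Let
$A_f$ be the alternating trilinear form on $V$ given by the associator of
$E(V,f)$. Call $f$ \emph{pure} if the basis elements satisfy $x_i^p=1$ and
$[x_i,x_j]=1$ in $E(V,f)$. The map $f\mapsto A_f$ identifies the pure classes
with the alternating trilinear forms.

\begin{lem}\label{Lm:Key}
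Let $|K|\le p^n$, let $w$ be a central monomial of $K$, and let $\alpha$ be a
type with $\mathcal Z(K,\alpha)\ne\emptyset$. There is $v\in V$ with the
following property. Let $\mathcal C$ be the group of those
$\varphi\in\mathcal Z(K,\alpha)$ for which $\bar\varphi$ is inflated from a
pure cocycle $f$ on $V$ with $A_f(v,\cdot,\cdot)=0$. Then, for all $\varphi$ in
a subgroup of index at most $p^{5n+2}$ in $\mathcal C$, the element $(w,0)$ of
$E(K,\bar\varphi)$ lifts to a central element of order $p$ of
$D=D(K,\alpha,\varphi)$.
\end{lem}
\begin{proof}
Write $w=\mu(a_1,a_2,a_3)$. All exponent sums of $\mu$ are divisible by $p$, so
the sum in \eqref{Eq:Word} takes the form $\sum_j\bar\xi_j\kappa_j$, with new
constants $\kappa_j\in Z=\F$. Put $v=\sum_j\kappa_j\bar a_j$.

Let $\varphi\in\mathcal C$. Identify $x\in K$ with $(x,0)\in D$, and let
$\hat w$ be the value of $\mu(a_1,a_2,a_3)$ in $D$. Its image in $D/Z$ is
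$(w,e)$ for some $e\in\F$. This image is central and has order $p$, because
$\bar\varphi$ is inflated from $V$ and $\bar w=0$. So Lemma \ref{Lm:Z2} applies
to $\hat w$. By \eqref{Eq:Twist}, $\hat w$ commutes with $N$, and all
associators involving $\hat w$ and an element of $N$ are trivial. It therefore
suffices to make
\[
 e,\qquad \hat w^p,\qquad [x_i,\hat w],\qquad [\hat w,x_i,x_j]
\]
vanish. All these quantities lie in $\F$ and are additive in $\varphi$. The
first three families impose at most $n+2$ linear conditions.

For the associators, let $P$ be the free group on symbols $\rho_{ij}$. Send
$\rho_{ij}$ to the pair $(R_{x_i,x_j},[x_i,x_j])$, formed in $D$ or in a
quotient of $D$. For $\theta\in P$ we have
$\theta(\hat w)=\hat w\chi_\varphi(\theta)$, where $\chi_\varphi:P\to Z$ is the
homomorphism with $\chi_\varphi(\rho_{ij})=[\hat w,x_i,x_j]$. Let $P_0$ consist
of those $\theta\in P$ which, on $K$, fix $a_1,a_2,a_3$ and have companion $1$.
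By (F2), $P_0$ is a subgroup of index at most $|K|^4$, and it does not depend
on $\varphi$. We claim that $\chi_\varphi(P_0)=0$. Given this, $\chi_\varphi$
takes at most $p^{4n}$ values as $\varphi$ varies, and the lemma follows.

Let $\theta\in P_0$. Consider the quotient map $D\to E(V,f)$,
$(x,\xi)\mapsto(\bar x,\bar\xi)$. Since $f$ is pure, $\theta$ has companion $1$
on $E(V,f)$. It acts there as $(y,a)\mapsto(y,a+\nu(y))$, where $\nu$ is a
linear combination of the forms $A_f(\cdot,\bar x_i,\bar x_j)$. In particular
$\nu(v)=0$. The companion of $\theta$ on $D$ is trivial both in $K$ and in
$E(V,f)$, so it lies in $Z$. Hence $\theta$ is an automorphism of $D$. Moreover
$\theta(a_j,0)=(a_j,\xi_j)$ with $\bar\xi_j=\nu(\bar a_j)$. Now \eqref{Eq:Word}
gives
\[
 \chi_\varphi(\theta)=\sum_j\nu(\bar a_j)\kappa_j=\nu(v)=0.\qedhere
\]
\end{proof}

\begin{cor}\label{Cr:Dim}
Let $p\in\{2,3\}$ and $|K|\le p^n$. If $w$ is a central monomial, then
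$\dim\HH(K)\le\dim\HH(K/\ip w)+5n+2$. If $|\Phi(K)|=p^s$, then
$\dim\HH(K)\le h_d+s(5n+2)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{Lm:Key} to the trivial type and to the $Z$-valued Moufang
cocycles $\varphi$. Outside $5n+2$ linear conditions, $w$ lifts to a central
element of order $p$ in $E(K,\varphi)$, and then the class of $\varphi$ is
inflated from $K/\ip w$. The second claim follows by Lemma \ref{Lm:Chain}.
\end{proof}

\begin{prop}\label{Pr:Exc}
Let $|K|\le p^n$ and $|\Phi(K)|=p^s$ with $s<d$. If $\alpha$ is nontrivial and
$U(K,\alpha)\ne\emptyset$, then $U(K,\alpha)$ has codimension at least
$\binom{d-s-1}3-s(5n+2)$ in $\HH(K)$.
\end{prop}
\begin{proof}
Take a chain $K_s\to\dots\to K_0=V$ as in Lemma \ref{Lm:Chain}, and let
$v_1,\dots,v_s$ be the vectors that Lemma \ref{Lm:Key} assigns to its steps.
Choose a basis vector $u=\bar x_i$ such that $\lambda(u)\ne0$ or
$\beta(u,\cdot)\ne0$; if $\lambda=\beta=0$, choose any basis vector. Let $S$ be
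the space of pure classes $f$ such that $A_f(y,\cdot,\cdot)=0$ for
$y=u,v_1,\dots,v_s$. Then $\dim S\ge\binom{d-s-1}3$. Let $S_i$ be the set of
$f\in S$ whose inflation to $K_i$ lies in $U(K_i,\alpha)$. It suffices to show
that $\dim S_s\le s(5n+2)$.

Factoring out the central element supplied by Lemma \ref{Lm:Key} turns an
extension of type $\alpha$ over $K_i$ into one of the same type over $K_{i-1}$.
Hence $S_{i-1}$ contains a subspace of codimension at most $5n+2$ in $S_i$. It
remains to prove that $S_0=0$.

Suppose that $0\ne f\in S_0$, and let $D$ be a corresponding extension of
$E(V,f)$. Since $A_f\ne0$, some associator $\xi$ of $D$ lies in $N\setminus Z$.
If $\lambda=\beta=0$, then $N$ is cyclic and central. So $D$ has class two and
$\xi$ has order $p^2$, contrary to (F4). Otherwise let $\hat u\in D$ lie over
$u$. It is central modulo $Z$, because $f$ is pure and $A_f(u,\cdot,\cdot)=0$.
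As $\xi\in\Phi(D)$, Lemma \ref{Lm:Z2} applied to $\hat u$ shows that
$[\xi,\hat u]$ and all $[\xi,y,\hat u]$ are trivial. Therefore $\lambda(u)=0$
and $\beta(u,\cdot)=0$, a contradiction.
\end{proof}

\section{The elementary abelian case}\label{Sc:Elem}

\begin{prop}\label{Pr:Elem}
Let $p\in\{2,3\}$, $0.7n\le d\le0.8n$ and $m=n-d$. The number of Moufang loops
$Q$ of order $p^n$ such that $\Phi(Q)$ is central and elementary abelian of
order $p^m$ is $(1+O(p^{-n^3/25}))G(n,d)$.
\end{prop}
\begin{proof}
A Moufang central extension of $V=\F^d$ by $\F^m$ is given by $m$ classes in
$\HH(V)$. Its kernel is its Frattini subloop exactly when these classes are
linearly independent. So the loops in question correspond to the
$\GL(V)$-orbits on the $m$-dimensional subspaces of $\HH(V)$.

Let $1\ne g\in\GL(V)$ and $\rho=\binom{d-2}2$. We claim that $g-\tau$ has rank
at least $\rho$ on $\HH(V)$ for every scalar $\tau$ in the algebraic closure of
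$\F$. The map $f\mapsto A_f$ makes $\Lambda^3V^*$ a quotient module. If $g$ is
not scalar, choose $e\in V^*$ independent of $ge$, and a complement $W$ to
their span. For $\tau\ne0$ and $\omega\in\Lambda^2W$ we have
\[
 ge\wedge(g-\tau)(e\wedge\omega)=-\tau\,ge\wedge e\wedge\omega,
\]
so $g-\tau$ is injective on $e\wedge\Lambda^2W$. The case $\tau=0$ is clear. If
$g$ is scalar, then $p=3$ and $g=-1$. It acts as $-1$ on associator forms and
as $1$ on commutator forms, and the claim holds again.

A basis $f_1,\dots,f_m$ of a $g$-invariant subspace satisfies
$gf_i=\sum_j\Gamma_{ij}f_j$ for one of $p^{m^2}$ matrices $\Gamma$. Putting
$\Gamma$ in triangular form over the algebraic closure, we see that this linear
system has rank at least $m\rho$. More than a quarter of all $m$-tuples are
independent. Hence $g$ fixes a fraction at most $4p^{m^2-m\rho}$ of the
subspaces. There are fewer than $p^{d^2}$ elements $g$, and
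$m\rho\ge0.049n^3-O(n^2)$. The orbit counting lemma finishes the proof.
\end{proof}

\section{Cyclic extensions for $p\ge5$}\label{Sc:Cyc}

In this section and the next, $p\ge5$. Let $M$ be a Moufang $p$-loop, and let
$M_3$ be the smallest normal subloop such that $M/M_3$ is a group of class at
most two. Call $\lambda:M\to\F$ \emph{quadratic} if
\[
 b(x,y)=\lambda(xy)-\lambda(x)-\lambda(y)
\]
is alternating and is a homomorphism in each variable. Call $Y\subseteq M$
\emph{determining} if the only quadratic function vanishing on $Y$ is $0$.

\begin{lem}\label{Lm:Det}
{\rm(i)} A generating set of $M$, together with a set of elements of $M'$ that
generates $M'$ modulo $M_3$, is determining.

{\rm(ii)} If $M$ is normal of index $p$ in a Moufang loop $L$, $g\in L\setminus
M$, and $Y$ is determining for $M$, then $Y\cup\{g\}$ is determining for $L$.
\end{lem}
\begin{proof}
(i) The map $x\mapsto(x\Phi(M),\lambda(x))$ is a homomorphism to the group of
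class at most two with cocycle $b$. Hence $\lambda$ vanishes on $M_3$ and is a
homomorphism on $M'$. If it vanishes on the given set, it vanishes on $M'$.
Then $2b(x,y)=\lambda([x,y])=0$, so $\lambda$ is a homomorphism, and
$\lambda=0$.

(ii) Every element of $L$ is $g^iyg^i$ with $y\in M$, and
$\lambda(g^iyg^i)=\lambda(y)+2i\lambda(g)$.
\end{proof}

For an element $c$ of a Moufang loop, put
\[
 u\circ_cv=(u(vc))c^{-1}=(uc)(c^{-1}v)=R_{v,c}^{-1}(u)\,v.
\]
By (F2), $T_g(xy)=T_g(x)\circ_cT_g(y)$ for $c=g^{-3}$.

\begin{lem}\label{Lm:Quad}
Let $M$ be normal of index $p$ in a Moufang $p$-loop $L$, let $g\in L$, and let
$\psi:M\to\F$ be a homomorphism. Then $\psi T_g$ is quadratic on $M$.
\end{lem}
\begin{proof}
Write $T=T_g$, $c=g^{-3}$ and $\circ=\circ_c$. For a homomorphism
$\chi:M\to\F$, put $B_\chi(u,v)=\chi(u\circ v)-\chi(u)-\chi(v)$. The
pseudo-automorphism $R_{v,c}^{-1}$ has a companion in $M$, so
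$\chi R_{v,c}^{-1}$ is a homomorphism on $M$. Hence $B_\chi$ is a homomorphism
in $u$. From $(u\circ v)^{-1}=v^{-1}\circ u^{-1}$ we get
$B_\chi(u,v)=-B_\chi(v^{-1},u^{-1})$, so $B_\chi$ is a homomorphism in $v$ too.
It vanishes whenever $u$, $v$, $c$ lie in a group, and in particular it is
alternating.

Let $B=B_\psi$. Taking $\chi=B(\cdot,y)$, we see that
\[
 C(u,v,y)=B(u\circ v,y)-B(u,y)-B(v,y)
\]
is a homomorphism in each of its three variables. Since $Tx\in\ip{x,g}$, we
have $B(Tx,x)=0$ for all $x\in M$. Therefore
\[
 0=B(Tx\circ Ty,xy)=B(Tx,y)+B(Ty,x)+C(Tx,Ty,x)+C(Tx,Ty,y).
\]
Replacing $x$ by $x^{-1}$ changes the sign of every term except $C(Tx,Ty,x)$,
so this term is $0$. Similarly $C(Tx,Ty,y)=0$. Thus $B(Tx,y)=B(x,Ty)$. It
follows that
\[
 \psi T(xy)-\psi T(x)-\psi T(y)=B(Tx,Ty)=B(x,T^2y)
\]
is a homomorphism in $x$. It is alternating and skew symmetric, so it is a
homomorphism in $y$ as well.
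\end{proof}

Gagola \cite{Ga} showed that a cyclic extension of order prime to $3$ is
governed by conjugation by a generator, and the computation of products in the
next proof is a form of his formula. What we add is that a few values of the
conjugation suffice.

\begin{prop}\label{Pr:Unique}
Let $M$ be normal of index $p$ in two Moufang $p$-loops $L$ and $L^*$, and let
$g\in L\setminus M$, $g^*\in L^*\setminus M$. Suppose that $g^p=(g^*)^p$ and
that $[y,g]=[y,g^*]$ for all $y$ in a determining set $Y$ of $M$. Then the
identity of $M$ extends to an isomorphism $L\to L^*$ with $g\mapsto g^*$.
\end{prop}
\begin{proof}
Let $P\le L\times L^*$ be generated by the diagonal copy $\Delta$ of $M$ and by
$h=(g,g^*)$. Let $N$ be the kernel of the projection $P\to L$. Then
$P\cap(M\times M)=\Delta N$ is normal of index $p$ in $P$. If $N=1$, then $P$
is the graph of the required isomorphism.

Suppose $N\ne1$, and factor out a normal subloop of $P$ of index $p$ in $N$.
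Keeping the notation, we now have $N$ central of order $p$,
$\Delta N=\Delta\times N$, and $|P|=p^2|\Delta|$. Let $\psi$ be the projection
$\Delta\times N\to N$. By Lemma \ref{Lm:Quad}, $\psi T_h$ is quadratic on
$\Delta$. It vanishes on the copy of $Y$, so $T_h(\Delta)=\Delta$. Every
$k\in\ip h$ has the form $(h^j)^{-3}$, and hence $\Delta$ is closed under
$\circ_k$.

Take $xh^i$ and $yh^j$ with $x,y\in\Delta$. As $h$ has odd order, there are
$e,k\in\ip h$ with $ek=h^i$ and $k^{-1}e=h^j$. Put $u=e^{-1}xe$ and
$v=kyk^{-1}$, both in $\Delta$. The Moufang identity gives
\[
 (xh^i)(yh^j)=(e(uk))((k^{-1}v)e)=e(u\circ_kv)e\in\Delta\ip h.
\]
So $\Delta\ip h$ is a subloop, and it must equal $P$. But $h^p\in\Delta$, so
$|\Delta\ip h|\le p|\Delta|$, a contradiction.
\end{proof}

\section{Cocycles and Malcev rings}\label{Sc:Mal}

The passage from Moufang $p$-loops to Malcev algebras is known; see \cite{GSZ}
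and the references there. We include a proof of the version for rings that we
need.

\begin{lem}\label{Lm:Graded}
A Moufang $p$-loop $D$, $p\ge5$, has a series of normal subloops
$D=D_1\ge D_2\ge\dots\ge1$ with abelian factors such that the commutator makes
$A=\bigoplus A_i$, $A_i=D_i/D_{i+1}$, a graded anticommutative ring. This ring
is generated by $A_1$ and satisfies Sagle's identity
\begin{equation}\label{Eq:Sagle}
 (wy)(xz)=((wx)y)z+((xy)z)w+((yz)w)x+((zw)x)y.
\end{equation}
\end{lem}
\begin{proof}
Let $G$ be the group generated by all translations. By (F1) it lies in an
iterated wreath product of groups of order $p$, so it is a $p$-group. Let
$\gamma_i$ be its lower central series, and
$\mathfrak g=\bigoplus\gamma_i/\gamma_{i+1}$ the associated Lie ring. Let $D_i$
be the $\gamma_i$-orbit of $1$. It is a normal subloop, and $\gamma_i$ acts
trivially on $D/D_i$.

Consider the group of triples $(\sigma_1,\sigma_2,\sigma_3)\in G^3$ with
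$\sigma_1(a)\sigma_2(b)=\sigma_3(ab)$ for all $a,b$. It contains
$(L_a,R_a,L_aR_a)$ and $(R_a^{-1},L_aR_a,R_a)$, so its first projection is onto
$G$. Hence each $\sigma_1\in\gamma_i$ extends to such a triple in $\gamma_i^3$,
and $L_{\sigma_1(1)}=\sigma_3\sigma_2^{-1}\in\gamma_i$. By symmetry,
$L_a,R_a\in\gamma_i$ for all $a\in D_i$.

For $\sigma,\tau\in\gamma_i$ we have
$\sigma\tau(1)=\sigma R_{\tau(1)}(1)\equiv R_{\tau(1)}\sigma(1)=\sigma(1)\tau(1)$
modulo $D_{i+1}$. So evaluation at $1$ induces an additive surjection
$\varepsilon:\mathfrak g\to A$, and the $A_i$ are abelian groups. The Moufang
identity and its image under inversion give
\begin{equation}\label{Eq:Lab}
 L_{ab}=L_aR_aL_bR_a^{-1}=R_b^{-1}L_aR_bL_b.
\end{equation}
Thus $a\mapsto L_a$, and by symmetry $a\mapsto R_a$, induce additive maps
$x\mapsto l_x$ and $x\mapsto r_x$ from $A$ to $\mathfrak g$, with
$\varepsilon l_x=\varepsilon r_x=x$. Define $xy=\varepsilon[l_x,l_y]$. If $x$,
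$y$ are the classes of $a\in D_i$, $b\in D_j$, then $xy$ is the class of
$aba^{-1}b^{-1}$ in $A_{i+j}$.

The two expressions in \eqref{Eq:Lab} show that $k=[r_x,l_y]$ equals
$[l_x,r_y]$. Comparing $L_{ab}$ with $L_{ba}$ modulo $\gamma_{i+j+1}$ gives
$[l_x,l_y]=l_{xy}-2k$. The opposite loop gives $[r_x,r_y]=-r_{xy}-2k$. For
$s_x=l_x+r_x$ and $t_x=l_x-r_x$ we obtain
\[
 [t_x,s_y]=s_{xy},\qquad 3[s_x,s_y]=2t_{xy}+[t_x,t_y].
\]
Let $A^0$ be the subring generated by $A_1$, and $\mathfrak k$ the Lie ring
generated by the $t_x$, $x\in A^0$. Then $\mathfrak k+s_{A^0}$ is a Lie subring
containing $\gamma_1/\gamma_2$, so it is $\mathfrak g$. Each $L_aR_a^{-1}$
fixes $1$, so $\varepsilon(\mathfrak k)=0$. Hence $A=A^0$.

Next, $3[[s_y,s_z],s_w]=s_{F(y,z)w}$, where $F(y,z)w=2(yz)w+y(zw)-z(yw)$.
Bracketing with $t_x$ and using the injectivity of $s$, we get
\[
 x(F(y,z)w)=F(xy,z)w+F(y,xz)w+F(y,z)(xw).
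\]
For $z=x$, $w=y$ this reads $3((xy)y)x=3((xy)x)y$, which linearizes to
\[
 ((xy)z)x+((xz)y)x=((xy)x)z+((xz)x)y.
\]
For $w=x$ it reads
\[
 2(xy)(xz)=2((yz)x)x+((xy)z)x-((xz)y)x+((xy)x)z-((xz)x)y.
\]
Together these give \eqref{Eq:Sagle} for $w=x$. The difference of the two sides
of \eqref{Eq:Sagle} is invariant under cyclic permutations of $w,x,y,z$, and it
vanishes for $w=x$. So it is alternating. A $4$-cycle is odd, so it is zero.
\end{proof}

\begin{prop}\label{Pr:DimLarge}
Let $p\ge5$, and let $K$ be a Moufang $p$-loop of order at most $p^n$ with $d$
generators. Then $\dim\HH(K)\le dn+d+n^{5/3}+n^{3/2}$.
\end{prop}
\begin{proof}
A basis of $\HH(K)$ defines a central extension $D$ of $K$ by $\F^h$, where
$h=\dim\HH(K)$. The kernel lies in $\Phi(D)$, so $D$ has $d$ generators. Let
$A$ be the ring of Lemma \ref{Lm:Graded}. The kernel induces a graded ideal $I$
of order $p^h$ with $IA=0$, $pI=0$ and $|A/I|\le p^n$. The additive group
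$AA_1$ is a sum of $d$ images of $A/I$, so $|AA_1|\le p^{dn}$. Hence
\[
 h\le dn+\dim\mathrm{Hom}(A/AA_1,\F).
\]
Let $B=A/(I+pA)$, a graded algebra of dimension at most $n$, and put $V=B_1$,
$W=B_2$. An additive map $\phi:A\to\F$ vanishing on $AA_1$ is determined by its
restriction to $A_1$ and by the skew form $\ip{a,b}=\phi(ab)$ on $B$. This form
has $V$ in its radical and satisfies
\begin{equation}\label{Eq:Form}
 \ip{wy,xz}=\ip{(wx)y,z}+\ip{(xy)z,w}+\ip{(yz)w,x}+\ip{(zw)x,y}.
\end{equation}
It remains to show that such forms make up a space of dimension at most
$n^{5/3}+n^{3/2}$.

By \eqref{Eq:Form}, if $x$, $y$, $z$ and $xz$ lie in the radical, so does
$(xy)z$. By induction on the degree, a form with $V$ and $W$ in its radical is
zero. Applying this to the forms $\phi'(ab)$, where $\phi'$ is a functional on
$B$ vanishing on $BV+BW$, gives $B=V+BV+BW$. So each of our forms is determined
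by its restrictions to $BV\times W$ and $BW\times W$. Fix a basis
$a_1,a_2,\dots$ of $B$.

For $a\in B$ and $x,y,z\in V$, \eqref{Eq:Form} gives
\begin{equation}\label{Eq:Three}
 \ip{ay,xz}=\ip{(xy)z,a}.
\end{equation}
The left side is skew in $x,z$ and the right side in $x,y$, so this is an
alternating function of $x,y,z$. Let $V_i$ be the space of $y\in V$ with
$a_iy\in\sum_{j<i}a_jV$, and let $c_i$ be its codimension. Then
$\sum c_i=\dim BV\le n$. Consider the forms with $\ip{a_jV,W}=0$ for all $j<i$.
For them, $\ip{a_iy,xz}$ is an alternating trilinear form on $V/V_i$. By
\eqref{Eq:Three} it is also determined by the functional $\ip{\cdot,a_i}$ on
$B$. So it ranges over a space of dimension at most
$\min(c_i^3,n)\le c_in^{2/3}$. Summing over $i$, we see that the forms with
$\ip{BV,W}=0$ have codimension at most $n^{5/3}$.

For such a form, $B_3$ lies in the radical by \eqref{Eq:Three}. Let $g\in W$
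and $x,z\in V$. Substituting $(a,x,g,z)$ and $(a,g,x,z)$ for $(w,x,y,z)$ in
\eqref{Eq:Form} gives
\[
 \ip{ag,xz}=\ip{(xg)z,a}=-\ip{a(xz),g}.
\]
Thus $\ip{ag,g'}$ is a skew form in $g,g'\in W$, and it is determined by
$\ip{\cdot,a}$. We repeat the argument of the previous paragraph with $W$ in
place of $V$, using $\min(c_i^2,n)\le c_in^{1/2}$. The remaining forms have
dimension at most $n^{3/2}$.
\end{proof}

\section{Conclusion of the count}\label{Sc:End}

\subsection{Proof of Theorem \ref{Th:Small}}

We count the loops $Q$ of order $p^n$ with $|Q/\Phi(Q)|=p^d$. Put $m=n-d$. By
Lemma \ref{Lm:Chain}, each such loop is $K_m$ for a sequence $K_0=\F^d$,
$K_{i+1}=E(K_i,f_i)$, where $f_i\in\HH(K_i)$ and each kernel is generated by a
central monomial. By Corollary \ref{Cr:Dim} there are at most
\[
 p^{m(h_d+m(5n+2))}=p^{md^3/6+O(n^3)}
\]
such sequences. The function $x^3(1-x)/6$ attains its maximum
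$9/512>0.0175$ on $[0,1]$ at $x=3/4$, and it is at most $0.01715$ outside
$[0.7,0.8]$. Also $G(n,d)=p^{mh_d+O(n^2)}$ when $m\le h_d$. Hence
\[
 \sum_dG(n,d)=p^{9n^4/512+O(n^2)},
\]
and the values of $d$ outside $[0.7n,0.8n]$ contribute a fraction
$p^{-\Omega(n^4)}$ of this quantity, both to the sum and to $M(p^n)$.

Now let $0.7n\le d\le0.8n$, with $n$ large. For $i<m$ we have
$d-i-1\ge0.4n$, and $0.4^3/6>1/94$. There are $p^{O(n^2)}$ types. By
Proposition \ref{Pr:Exc}, the exceptional classes make up a fraction at most
$p^{-n^3/95}$ of $\HH(K_i)$.

Prescribe the set of indices $i$ for which $f_i$ is exceptional, and let $j$ be
its size. By Lemma \ref{Lm:Ordinary} and Corollary \ref{Cr:Dim}, every
$\HH(K_i)$ along such a sequence has dimension at most $h_d+j(5n+2)$. So there
are at most
\[
 p^{mh_d+j(m(5n+2)-n^3/95)}
\]
such sequences. Summing over the fewer than $2^m$ sets with $j\ge1$, we obtain
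at most $p^{mh_d-n^3/96}=O(p^{-n^3/100})G(n,d)$ sequences.

If $j=0$, every $f_i$ is inflated from $K_0$ by Lemma \ref{Lm:Ordinary}. Then
$\Phi(Q)$ is central and elementary abelian. These loops are counted by
Proposition \ref{Pr:Elem}, and the theorem follows.\qed

\subsection{The lower bound in Theorem \ref{Th:Large}}

Let $V$, $W$, $U$ be $\F$-spaces of dimensions $r$, $t$, $u$, where $r+t+u=n$.
Consider the anticommutative algebras on $V\oplus W\oplus U$ with
$VV\subseteq W\oplus U$ and $VW\subseteq U$, in which $WW=0$ and $U$
annihilates everything. There are $p^{\binom r2(t+u)+rtu}$ of them. On each,
consider the truncated Baker--Campbell--Hausdorff product
\[
 x\circ y=x+y+\tfrac12xy+\tfrac1{12}(xy)(y-x).
\]
Its translations are bijective and $0$ is neutral. Expanding gives
\[
 (x\circ y)\circ z-x\circ(y\circ z)=\tfrac16J(x,y,z),\qquad
 J(x,y,z)=(xy)z+(yz)x+(zx)y.
\]
The map $J$ is alternating and trilinear, takes values in $U$, and depends only
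on the $V$-components of its arguments. Hence $(x\circ y)\circ(z\circ x)$ and
$x\circ((y\circ z)\circ x)$ both equal
$x\circ(y\circ(z\circ x))+\frac16J(x,y,z)$, and the loop is Moufang.

Any two elements generate a Lie algebra of class at most $3<p$. In such an
algebra, Lazard's inversion formulas \cite{La} express $x+y$ and $xy$ by
universal words in $\circ$. So isomorphic loops come from isomorphic algebras,
and
\[
 \log_pM(p^n)\ge\binom r2(t+u)+rtu-n^2.
\]
Taking $r=n/\sqrt3+O(1)$ and $t,u=(n-r)/2+O(1)$ gives
$n^3/(6\sqrt3)-O(n^2)$.\qed

\subsection{The upper bound in Theorem \ref{Th:Large}}

Let $|Q|=p^n$ and $q=\lceil n^{2/3}\rceil$. We describe $Q$ by a record of
digits in base $p$.

Among the subloops $U$ with at most $3q$ generators, choose one maximizing
$|U'|$ and one maximizing $|U_3|$. Together they generate a subloop $H$ with a
generating set $S$ of size at most $6q$. Put $|H'|=p^k$, $|H_3|=p^l$ and
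$t=k-l$. Then
\begin{equation}\label{Eq:Max}
 |U'|\le p^k\quad\text{and}\quad|U_3|\le p^l
 \quad\text{for every $U\le Q$ with at most $3q$ generators.}
\end{equation}
Choose commutators $y_1,\dots,y_t$ of elements of $H$ that generate $H'$ modulo
$H_3$. Choose a chain $H=L_0<L_1<\dots<L_r=Q$ with each term normal of index
$p$ in the next, and elements $g_i\in L_i\setminus L_{i-1}$. Note that
$r\le n-k$. Every element of $Q$ is uniquely
$(\cdots(hg_1^{e_1})\cdots)g_r^{e_r}$ with $h\in H$ and $0\le e_i<p$. We call
$(h,e_1,\dots,e_r)$ its \emph{name}. A name takes $n$ digits.

By Lemma \ref{Lm:Det}, the set $S\cup\{y_1,\dots,y_t,g_1,\dots,g_{i-1}\}$ is
determining for $L_{i-1}$. By Proposition \ref{Pr:Unique}, the multiplication
of names in $L_i$ is therefore determined by that in $L_{i-1}$, together with
the elements
\[
 g_i^p,\qquad [s,g_i]\ \ (s\in S),\qquad [y_j,g_i]\ \ (j\le t),\qquad
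 [g_j,g_i]\ \ (j<i)
\]
of $L_{i-1}$.

We first record the isomorphism type of $H$. By Lemma \ref{Lm:Chain}, $H$ is
obtained from an elementary abelian group by at most $n$ central extensions of
loops with at most $6q$ generators. By Proposition \ref{Pr:DimLarge}, this takes
$O(n^{8/3})$ digits. We then record $k$, $l$, $r$, and the names of the
elements of $S$, the $y_j$, the $g_i^p$ and the $[s,g_i]$. This takes
$O(qn^2)=O(n^{8/3})$ digits.

Split each of the lists $(g_i)$ and $(y_j)$ into $O(n/q)$ consecutive blocks of
length at most $q$. To each pair of blocks below we attach a subloop $X$.
\begin{itemize}
\item For two blocks of $g$'s, possibly equal, let $U$ be the subloop they
generate, and put $X=U'$. It contains the corresponding $[g_j,g_i]$, and
$|X|\le p^k$ by \eqref{Eq:Max}.
\item For a block of $y$'s and a block of $g$'s, let $U$ be generated by these
$g$'s and the two entries of each of these commutators $y_j$, and put $X=U_3$.
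It contains the corresponding $[y_j,g_i]$, and $|X|\le p^l$ by \eqref{Eq:Max}.
\end{itemize}
For each $X$, refine the chain of subloops $X\cap L_i$ to a chain
$1=X_0<\dots<X_a=X$ with normal steps of index $p$. Choose
$z_b\in X_b\setminus X_{b-1}$, and record the names of $z_1,\dots,z_a$. Over
all pairs of blocks this takes $O(n^2\cdot n^2/q^2)=O(n^{8/3})$ digits.
Finally, write each commutator attached to $X$ as
$(\cdots(z_1^{e_1}z_2^{e_2})\cdots)z_a^{e_a}$ and record the exponents. This
takes $k$ digits for each $[g_j,g_i]$ and $l$ digits for each $[y_j,g_i]$.

A commutator with $g_i$ on our list lies in $X\cap L_{i-1}$. Its expression
therefore involves only those $z_b$ that lie in $L_{i-1}$, and it can be
evaluated once the multiplication in $L_{i-1}$ is known. By induction on $i$,
the record determines $Q$. Since $tl\le k^2/4$ and $r\le n-k$, the record has
at most
\[
 \binom r2k+rtl+O(n^{8/3})\le\frac{x(n^2-x^2)}4+O(n^{8/3})
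\]
digits, where $x=n-k$. The maximum of $x(n^2-x^2)/4$ on $[0,n]$ is
$n^3/(6\sqrt3)$. This proves Theorem \ref{Th:Large}.\qed

\begin{rem}
Our results are asymptotic. They do not give exact values such as $M(128)$ or
$M(729)$. For $p\ge5$ we determine the leading term of $\log_pM(p^n)$, but not
an asymptotic formula for $M(p^n)$ itself. The lower bound has error $O(n^2)$
in the exponent, and we expect, but have not proved, that the upper bound can be
sharpened to match it.
\end{rem}

\end{document}
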